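\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title[$t$-wise independence of MiMC]{MiMC is almost $t$-wise independent after polynomially many rounds, for every $t\le q-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recursion
$$
X_r=(X_{r-1}+k_r)^d,\quad X_0=x\in\F_q,\quad r\ge 1,
$$
where the keys $k_r$ are independent and uniform, and $d\ge2$ is coprime to $q(q-1)$. For $d=3$ this is the block cipher MiMC with independent round keys.

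For an absolute constant $C$, all $q\ge d^C$ and all $t\le q-2$, we prove that the permutation $x\mapsto X_r$ is $\eps$-almost $t$-wise independent after $(t\log q)^C\log(1/\eps)$ rounds. After $q^C\log(1/\eps)$ rounds it is $\eps$-close to uniform on a coset of the alternating group.

The proof does not use the degree $d^r$ of the cipher. It combines a polynomial method, in which the keys are sent to infinity, with a rigidity theorem for almost invariant laws on tuples. The largest values of $t$ also require the polynomial diameter bound for alternating groups of Buci\'c, He and Ku\v{c}er\'ak.
\end{abstract}

\maketitle

\section{Introduction}
The object of this paper is the random recursion
\begin{equation}\label{main}
X_r=(X_{r-1}+k_r)^d,\quad X_0=x\in\F,\quad r\ge1,
\end{equation}
where $\F$ is the field with $q$ elements, $f(x)=x^d$ is a permutation of $\F$, and the \emph{round keys} $k_1,k_2,\dots$ are independent and uniform in $\F$. Using the same keys for all $x$, we obtain a random permutation $G_r:x\mapsto X_r$. For $d=3$ it is the block cipher MiMC \cite{AGRRT} with independent round keys. A single trajectory of \eqref{main} is uniform after one step. We ask how many rounds it takes until $G_r$ is \emph{almost $t$-wise independent}, that is, until any $t$ distinct inputs are mapped to an almost uniform $t$-tuple of distinct outputs. With a small enough error, this property rules out every attack that uses $t$ plaintext--ciphertext pairs.

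Liu, Tessaro and Vaikuntanathan \cite{LTV} put forward the program of proving such statements for concrete ciphers. They established almost pairwise independence for substitution-permutation networks with concrete S-boxes. For larger $t$ they showed by the probabilistic method that suitable round permutations exist. The earlier work closest to ours is the thesis of Pelecanos \cite{P}, which studies the $t$-wise independence of MiMC over large prime fields by means of exponential sums. Such estimates, applied to the cipher as a polynomial, are informative only while its degree $d^r$ is smaller than $q$. Since about $t$ rounds are necessary, they are confined to $t=O(\log q)$. To our knowledge, no bound polynomial in $t$ and $\log q$ was known beyond that range.

We prove such a bound for all $t\le q-2$ and in every characteristic. Let us describe how the growth of the degree is avoided. Up to a translation and a dilation, the round with key $k=1/\theta$ is the map
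\begin{equation}\label{phi}
\phi_\theta(z)=\frac{(1+\theta z)^d-1}{d\theta}=z+\frac1d\sum_{j=2}^d\binom dj\theta^{j-1}z^j .
\end{equation}
In these coordinates a round is a perturbation of the identity, and each power of $\theta$ raises the degree in $z$ by only one. Suppose that $T$ rounds often send a given $T$-tuple into a small set, and take a form that vanishes on this set. We pull the form back through the rounds, keeping only the terms of low order in the parameters $\theta$. Their degrees add instead of multiplying. A multiplicity estimate shows that the terms we keep cannot all vanish. It follows that the set has at least
$$
q^{-1}\big(q/(12d^2T^4)\big)^{T-1}
$$
elements.

This is still far from equidistribution. The second step closes the gap and uses no algebra. Suppose that a random permutation mixes pairs and spreads every $T$-tuple over more than $q^{7T/8}$ values. We show that, if $T$ is a large enough power of $t\log q$, every almost invariant law on $t$-tuples of distinct points is close to uniform. The entropy of the $t$-point motion of \eqref{main} is bounded, so its law must become almost invariant in polynomial time. Together, the two steps settle all $t$ up to a fixed power of $q$. They also show that the rounds generate at least the alternating group, and the remaining values of $t$ then follow from the diameter bound of \cite{BHK}.

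Much more is known when the nonlinear part of the cipher is itself random. For random reversible circuits see \cite{G,HMMR,GHKO}, and for networks with random S-boxes see \cite{LPTV1}. Explicit almost $t$-wise independent families come from \cite{K,KNR}, and Caprace and Kassabov \cite{CK} obtain expanding generators of alternating groups from polynomial automorphisms in dimension at least three. The recursion \eqref{main} with field inversion in place of $f$ is analysed in \cite{LPTV2}. It needs a number of rounds at least proportional to $q$ already for $t=4$, see Example \ref{ex_inv}. Our first step belongs to the polynomial method in the style of Dvir \cite{D}. The second is an approximate counterpart of the elementary theorems of Babai \cite{B} and Pyber \cite{Py}, by which a large doubly transitive group contains the alternating group. It uses conditioning on many samples as in \cite{M,RT}. Deducing almost invariance from small entropy increments goes back to the entropy theory of random walks \cite{KV}.

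Section \ref{s2} lists the assumptions and states the results. The proofs are in Section \ref{s3}, and their outline is in Section \ref{idea}. The examples in Section \ref{s4} show the role of the individual assumptions.

\section{Main results}\label{s2}
\subsection{Notation and assumptions}
We use the following conventions.
\begin{itemize}
\item $\F^{(t)}$ is the set of tuples in $\F^t$ with distinct entries, $\one=(1,\dots,1)$, and $\Fb$ is the algebraic closure of $\F$. Maps of one variable act on tuples coordinatewise.
\item $\Law(Z)$ is the law of $Z$, and $g\mu$ is the image of a law $\mu$ under a permutation $g$. The uniform laws on $\F$, $\F^t$ and $\F^{(t)}$ are $u$, $u^t$ and $u^{(t)}$.
\item $\|\cdot\|$ is the $\ell^1$ norm, so $\|\mu-\mu'\|$ is twice the total variation distance.
\item Logarithms are natural. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy. Pinsker's inequality reads $D(\mu\,\|\,\mu')\ge\frac12\|\mu-\mu'\|^2$.
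\end{itemize}

The model \eqref{main} is subject to two assumptions.

\medskip\noindent\textbf{(A)} $q$ is a prime power, $d\ge2$ and $\gcd(d,q(q-1))=1$.

\medskip\noindent\textbf{(B)} The keys $k_1,k_2,\dots$ are independent and uniform in $\F$.

\medskip
By \textbf{(B)}, adding round constants to the keys does not change the law of $G_r$. We measure the distance from $t$-wise independence by
$$
\Delta_t(r)=\max_{x\in\F^{(t)}}\big\|\Law(G_rx)-u^{(t)}\big\|.
$$
The sequence $G_rx$ is a Markov chain on $\F^{(t)}$ with stationary law $u^{(t)}$. Hence $\Delta_t$ is nonincreasing and
\begin{equation}\label{submult}
\Delta_t(r+r')\le\Delta_t(r)\Delta_t(r').
\end{equation}

\subsection{Main statements}

\begin{theorem}\label{thm_all}
There is an absolute constant $C$ with the following property. Assume \textbf{(A)}, \textbf{(B)} and $q\ge d^C$. Then for all $1\le t\le q-2$ and $0<\eps\le1/2$,
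$$
\Delta_t(r)\le\eps\quad\text{whenever}\quad r\ge(t\log q)^C\log(1/\eps).
$$
\end{theorem}

\begin{remark}
Apply the theorem with $\eps q^{-t}$ in place of $\eps$. Then every event $\{G_rx=y\}$ with $x,y\in\F^{(t)}$ has at least $1-\eps$ times the probability that it has for a uniform permutation. Each transcript of a deterministic algorithm making $t$ non-redundant queries is such an event. So no algorithm with $t$ adaptive queries to $G_r$ and $G_r^{-1}$ distinguishes $G_r$ from a uniform permutation with advantage above $\eps$.
\end{remark}

Theorem \ref{thm_all} combines two statements. The first is the core of the paper.

\begin{theorem}\label{thm_core}
Assume \textbf{(A)} and \textbf{(B)}. Let $t\ge2$ and $\Lambda=\lceil50\,t\log q\rceil$. If $q\ge(d\Lambda)^{1000}$, then
$$
\Delta_t(j\Lambda^{67})\le2^{-j},\quad j\ge1.
$$
\end{theorem}

The second concerns the whole permutation.

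\begin{theorem}\label{thm_alt}
There is an absolute constant $C$ with the following property. Assume \textbf{(A)}, \textbf{(B)} and $q\ge d^C$. If $0<\eps\le1/2$ and $r\ge q^C\log(1/\eps)$, then $\Law(G_r)$ is within $\eps$ of the uniform law on the coset $f^r\Alt(\F)$.
\end{theorem}

\begin{remark}\label{rem_inputs}
Apart from basic facts about entropy, we use three known results.
\begin{enumerate}
\item Weil's bound \cite[Theorem 5.41]{LN}: if $h\in\F[z]$ is squarefree of degree $n\ge1$ and $\chi$ is a nontrivial multiplicative character, then $|\sum_{z\in\F}\chi(h(z))|\le(n-1)\sqrt q$.
\item Wielandt's bound \cite[Section 5.5]{DM}: a $t$-transitive group of degree $n$ that does not contain the alternating group has $t=O(\log n)$.
\item The theorem of Buci\'c, He and Ku\v{c}er\'ak \cite[Theorem 1]{BHK}, which we quote in the form given in \cite[Theorem A.17]{SW}: there is an absolute constant $C_0$ such that every connected undirected Cayley graph of the alternating group of degree $n\ge3$ has diameter at most $n^{C_0}$.
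\end{enumerate}
Theorem \ref{thm_core}, and Theorem \ref{thm_all} for $t\le q^{1/3000}$, use only (1).
\end{remark}

\begin{remark}
The results are asymptotic. The exponents are not optimized and give no guarantee for the parameters used in practice. Key schedules with dependent round keys are not covered.
\end{remark}

\section{Proofs}\label{s3}

\subsection{Almost invariant laws}
Fix a random permutation $\gamma$ of $\F$. The \emph{defect} of a law $\mu$ on $\F^s$ is
$$
\delta(\mu)=\E\|\gamma\mu-\mu\|.
$$
For random tuples $W,Y,\dots$ we write $\delta(W,Y,\dots)$ for the defect of their joint law. The defect is convex in $\mu$ and does not increase when coordinates are deleted. It does not change when coordinates are reordered or when independent uniform coordinates are appended. A conditional law given an event of probability zero is taken to be uniform.

\begin{lemma}\label{l_glue}
Let $W,Y,Z$ be random tuples and $\pi(y|w)=\Pb(Y=y\mid W=w)$. Then
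\begin{equation}\label{cond}
\E\sum_w\Pb(W=w)\sum_y\big|\pi(y|w)-\pi(\gamma y|\gamma w)\big|\le2\delta(W,Y).
\end{equation}
If $Y$ and $Z$ are conditionally independent given $W$, then
\begin{equation}\label{glue}
\delta(W,Z,Y)\le\delta(W,Z)+2\delta(W,Y).
\end{equation}
\end{lemma}
\begin{proof}
Fix a value of $\gamma$, and let a tilde denote composition with $\gamma$ in all arguments. With $\beta=\Law(W)$ we have
$$
\beta|\pi-\tilde\pi|\le|\beta\pi-\tilde\beta\tilde\pi|+|\tilde\beta-\beta|\tilde\pi.
$$
Summing and averaging over $\gamma$ bounds the left side of \eqref{cond} by $\delta(W,Y)+\delta(W)$. This proves \eqref{cond}. With $\mu=\Law(W,Z)$, the law of $(W,Z,Y)$ is $\mu\pi$, and
$$
|\mu\pi-\tilde\mu\tilde\pi|\le|\mu-\tilde\mu|\tilde\pi+\mu|\pi-\tilde\pi|.
$$
Summing, averaging and using \eqref{cond} gives \eqref{glue}.
\end{proof}

\subsection{Main idea of the proof}\label{idea}
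We isolate two properties of a random permutation $\gamma$. The first says that pairs are mixed. The second, which depends on an integer $T$, says that long tuples are spread.

\medskip\noindent\textbf{(P)} For every $x\in\F^{(2)}$ we have $\|\Law(\gamma x)-u^2\|\le3/q$.

\medskip\noindent\textbf{(S)} For every $x\in\F^{(T)}$ and every $S\subset\F^T$ with $|S|\le q^{7T/8}$ we have $\Pb(\gamma x\in S)\le1/2$.

\medskip
All the algebra is contained in the next statement, proved in Section \ref{rounds}.

\begin{proposition}\label{p_cipher}
Assume \textbf{(A)} and \textbf{(B)}. Let $T\ge32$ and $12d^2T^4\le q^{1/16}$. If $G,G'$ are independent copies of $G_T$, then $\gamma=(G')^{-1}G$ satisfies \textbf{(P)} and \textbf{(S)}.
\end{proposition}

The following rigidity statement is proved in Section \ref{rigidity}. In it, $\F$ is just a set with $q$ elements.

\begin{proposition}\label{p_rigid}
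Let $t\ge2$, let $\Lambda\ge50\,t\log q$ be an integer, and let $q\ge\Lambda^{106}$. Suppose that $\gamma$ satisfies \textbf{(P)}, and \textbf{(S)} with $T=\Lambda^{14}$. Then every law $\mu$ on $\F^{(t)}$ with $\delta(\mu)\le\Lambda^{-26}$ satisfies $\|\mu-u^t\|\le3t/\Lambda$.
\end{proposition}

The reason is as follows. Under an almost invariant law, a short tuple cannot confine another coordinate to a set of intermediate size. Otherwise the images of $T$ points of that set would be too predictable for \textbf{(S)}. Now suppose that one coordinate $Y$ depends on the others. We reveal conditionally independent copies of the others one at a time. By \textbf{(P)}, each copy gives new information about $Y$, so the set of likely values of $Y$ keeps shrinking. We show that it shrinks too slowly to jump over the forbidden sizes.

\subsection{Properties of the rounds}\label{rounds}
Assumptions \textbf{(A)} and \textbf{(B)} are in force in this subsection.

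\begin{lemma}\label{l_pairs}
For $r\ge1$ we have $\Delta_2(r)\le\sqrt q\,(d/\sqrt q)^{r-1}$.
\end{lemma}
\begin{proof}
For $x\ne y$ let $V_r=G_rx-G_ry\in\F^*$, and let $h(z)=(z+1)^d-z^d$. Then $V_{r+1}=V_r^d\,h(z_r)$, where $z_r=(G_ry+k_{r+1})/V_r$ is uniform and independent of $k_1,\dots,k_r$. The polynomial $h$ has degree $d-1$ and the $d-1$ distinct roots $1/(\zeta-1)$, where $\zeta^d=1$ and $\zeta\ne1$. If a multiplicative character $\chi$ is nontrivial, then so is $\chi^d$. Weil's bound and induction give $|\E\chi(V_r)|\le(d/\sqrt q)^r$.

By the Cauchy--Schwarz inequality and Parseval's identity, $\Law(V_{r-1})$ is within $\sqrt q\,(d/\sqrt q)^{r-1}$ of the uniform law on $\F^*$. Adding $k_r$ makes the pair uniform given its difference, and $f$ preserves $u^{(2)}$.
\end{proof}

We turn to long tuples. Let $T\ge2$, let $\theta_1,b_1,\dots,\theta_T,b_T$ be indeterminates, and put
$$
\Phi_i(z)=\phi_{\theta_i}(z)+b_i,\qquad\Phi=\Phi_T\circ\dots\circ\Phi_1,
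$$
with $\phi_\theta$ as in \eqref{phi}. By the \emph{order} of a monomial we mean its total degree in $\theta_1,\dots,\theta_T$.

\begin{lemma}\label{l_mult}
Let $x\in\F^{(T)}$, and let $Q$ be a nonzero form of degree $m$ in $T$ variables over $\F$. Then the polynomial $Q(\Phi(x))$ contains a monomial of order at most $2dT^2m$.
\end{lemma}
\begin{proof}
Let $\Oo=\Fb[[\xi]]$, with the $\xi$-adic valuation $v$. We substitute $\theta_i=a_i\xi$, where $a_1=0$ and $a_2,\dots,a_T\in\Fb$ are chosen below. Then $b\mapsto\Phi(x)$ is a polynomial map $\Psi:\Oo^T\to\Oo^T$. It suffices to find $b\in\Oo^T$ with $v(Q(\Psi(b)))\le2dT^2m$.

\emph{Step 1: the Jacobian.} Let $z^i\in\Oo^T$ be the value of $\Phi_i\circ\dots\circ\Phi_1(x)$ at $b=0$. Let $J_i$ be the $T\times i$ matrix of its derivatives in $b_1,\dots,b_i$ at $b=0$. Both depend only on $a_1,\dots,a_i$, and $z^i\equiv x\pmod\xi$. Since $\phi_\theta'(z)=(1+\theta z)^{d-1}$, we have $J_1=\one$ and
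$$
J_i=A_i\,\big(J_{i-1}\,\big|\,A_i^{-1}\one\big),\qquad A_i=\mathrm{diag}\big((1+\theta_iz_j^{i-1})^{d-1}\big)_{j\le T}\in GL_T(\Oo).
$$
Let $v(J)$ denote the least valuation of a maximal minor of a matrix $J$. It is invariant under left multiplication by $GL_T(\Oo)$, and $v(J_1)=0$. We claim that for $2\le i\le T$ one can choose $a_i$ so that
\begin{equation}\label{increment}
v(J_i)\le v(J_{i-1})+dT.
\end{equation}

Row reduction over $\Oo$ gives $B\in GL_T(\Oo)$ such that all rows of $BJ_{i-1}$ after the first $i-1$ are zero. Let $c$ be the last row of $B$. Its reduction $\bar c$ modulo $\xi$ is nonzero. The minor of $B(J_{i-1}\,|\,A_i^{-1}\one)$ formed by the rows $1,\dots,i-1,T$ shows that
$$
v(J_i)\le v(J_{i-1})+v(R(a_i\xi)),\qquad R(\theta)=\sum_{j=1}^Tc_j(1+\theta z_j^{i-1})^{1-d}=\sum_{n\ge0}R_n\theta^n,
$$
where $R_n\in\Oo$. Modulo $\xi$, the series $R$ is the rational function $\sum_j\bar c_j(1+\theta x_j)^{1-d}$. This function is nonzero, because at most one summand is constant and the others have distinct poles. Over the denominator $\prod_j(1+\theta x_j)^{d-1}$, its numerator has degree at most $dT$. Hence $R_n$ is a unit for some $n\le dT$.

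The coefficient of $\xi^n$ in $R(a\xi)$ is a polynomial in $a$ whose coefficient of $a^n$ is $\bar R_n\ne0$. Any $a_i$ that is not a root of this polynomial gives \eqref{increment}. Thus $\omega=\det J_T$ satisfies $v(\omega)\le dT(T-1)$.

\emph{Step 2: Hensel's argument.} There is a polynomial map $N$ over $\Oo$, with all terms of degree at least two, such that
$$
\Psi(\omega y)=\Psi(0)+\omega J_Ty+\omega^2N(y)=\Psi(0)+\omega J_T\big(y+\mathrm{adj}(J_T)N(y)\big).
$$
By the contraction principle, $y\mapsto y+\mathrm{adj}(J_T)N(y)$ is a bijection of $\xi\Oo^T$. Also $J_T\Oo^T\supset\omega\Oo^T$. So the image of $\Psi$ contains $\Psi(0)+\xi\omega^2\Oo^T$, and therefore $\Psi(0)+\xi^e\Oo^T$ with $e=2dT^2$.

For $w\in\Fb^T$, the coefficient of $\xi^{em}$ in $Q(\Psi(0)+\xi^ew)$ is a polynomial in $w$ whose part of degree $m$ is $Q(w)$. It is therefore nonzero for some $w$.
\end{proof}

\begin{lemma}\label{l_spread}
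Let $T\ge2$, $x\in\F^{(T)}$ and $S\subset\F^T$. If $\Pb(G_Tx\in S)\ge1/2$, then
$$
|S|\ge\frac1q\Big(\frac q{12d^2T^4}\Big)^{T-1}.
$$
\end{lemma}
\begin{proof}
Put $S'=S+\F\one$ and
$$
S_i=\Big\{z\in\F^T:\ \Pb(G_{T-i}z\in S')\ge\frac12-\frac i{4T}\Big\},\quad0\le i\le T.
$$
Then $x\in S_0$ and $S_T=S'$. Each $S_i$ is invariant under translation by $\F\one$. For $i<T$ this holds because the next key is uniform. If $z\in S_{i-1}$, conditioning on the first key shows that $f(z+k\one)\in S_i$ for at least $q/(4T)$ keys $k$.

We first pull a form back through one round. Let $P$ be a form of degree $n$ that vanishes on $S_i$, where $dn<q/(4T)$, and let $z\in S_{i-1}$. The polynomial
$$
(k,l)\mapsto P\big(f(z+k\one)+l\one\big)
$$
has degree less than $q/(4T)$ in each variable. It vanishes for at least $q/(4T)$ values of $k$ and all $l\in\F$, so it is the zero polynomial. For $\theta\ne0$ and $b$ in $\Fb$, take $k=1/\theta$ and $l=dk^{d-1}b-k^d$. Then
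$$
f(z+k\one)+l\one=dk^{d-1}\big(\phi_\theta(z)+b\one\big).
$$
As $P$ is homogeneous, $P(\phi_\theta(z)+b\one)=0$ identically in $\theta$ and $b$. Now expand, for a tuple $Z$ of indeterminates,
$$
P\big(\phi_\theta(Z)+b\one\big)=\sum_{j,j'}\theta^jb^{j'}P_{j,j'}(Z).
$$
We have shown that each $P_{j,j'}$ vanishes on $S_{i-1}$. By \eqref{phi} it is zero or a form of degree $n+j-j'\le n+j$.

Let $m=\lfloor q/(12d^2T^3)\rfloor$ and $e=2dT^2$, so that $d(m+em)<q/(4T)$. Suppose that a nonzero form $Q$ of degree $m$ vanishes on $S_T$. Expand $Q(\Phi_T\circ\dots\circ\Phi_{i+1}(Z))$ in the variables $\theta_j,b_j$ with $j>i$. By the previous paragraph and descending induction on $i$, the coefficient of each monomial of order at most $em$ is a form of degree at most $m+em$ that vanishes on $S_i$. For $i=0$ this says that $Q(\Phi(x))$ has no monomial of order at most $em$, contrary to Lemma \ref{l_mult}.

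Hence $|S'|$ is at least the dimension of the space of forms of degree $m$:
\[
q|S|\ge|S'|\ge\binom{m+T-1}{T-1}\ge\Big(\frac{m+1}T\Big)^{T-1}\ge\Big(\frac q{12d^2T^4}\Big)^{T-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_cipher}]
We have $d\le q^{1/4}$ and $T\ge7$, so Lemma \ref{l_pairs} gives $\Delta_2(T)\le1/q$. Every value of $(G')^{-1}$ preserves $u^{(2)}$, and $\|u^{(2)}-u^2\|=2/q$. This proves \textbf{(P)}.

The lower bound in Lemma \ref{l_spread} is at least $q^{(15T-31)/16}>q^{7T/8}$. So if $|S|\le q^{7T/8}$, then $\Pb(Gx\in G'S\mid G')<1/2$. This proves \textbf{(S)}.
\end{proof}

\subsection{Rigidity of almost invariant laws}\label{rigidity}
Here we work under the assumptions of Proposition \ref{p_rigid}. For any random points $Y,Y'$ of $\F$,
\begin{equation}\label{pair}
\|\Law(Y,Y')-u^2\|\le\delta(Y,Y')+2\Pb(Y=Y')+3/q.
\end{equation}
Indeed, $\mu=\Law(Y,Y')$ is within $\delta(\mu)$ of $\E\gamma\mu$, and \textbf{(P)} applies to every off-diagonal atom of $\mu$.

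The next lemma excludes conditional probabilities of intermediate size. It is the only place where \textbf{(S)} is used.

\begin{lemma}\label{l_gap}
Let $W\in\F^s$ and $Y\in\F$ be random, with $s\le T/16$ and $\delta(W,Y)\le\Lambda^{-20}$. Put $\pi(y|w)=\Pb(Y=y\mid W=w)$. Then
$$
\Pb\big(q^{-3/4}<\pi(Y|W)\le\Lambda^{-19}\big)\le2\Lambda^{-5}.
$$
\end{lemma}
\begin{proof}
Let $K_w=\{y:\pi(y|w)>\frac12q^{-3/4}\}$. Then $|K_w|\le2q^{3/4}\le q^{13/16}$, so the set $S=\bigcup_wK_w^T$ has at most $q^{s+13T/16}\le q^{7T/8}$ elements. Put $\eta(w,y)=\Pb(\gamma y\notin K_{\gamma w})$.

For each $w$, fewer than $T$ points $y$ satisfy $\eta(w,y)\le1/(4T)$. Otherwise $\gamma$ would map a tuple of $T$ such points into $S$ with probability at least $3/4$, against \textbf{(S)}. Therefore
$$
\Pb\Big(\pi(Y|W)\le\Lambda^{-19},\ \eta(W,Y)\le\frac1{4T}\Big)\le T\Lambda^{-19}=\Lambda^{-5}.
$$

If $\pi(y|w)>q^{-3/4}$ and $\gamma y\notin K_{\gamma w}$, then $\pi(y|w)\le2|\pi(y|w)-\pi(\gamma y|\gamma w)|$. So \eqref{cond} gives
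$$
\E\big[\eta(W,Y);\ \pi(Y|W)>q^{-3/4}\big]\le4\Lambda^{-20}.
$$
By Markov's inequality,
\[
\Pb\Big(\pi(Y|W)>q^{-3/4},\ \eta(W,Y)>\frac1{4T}\Big)\le16T\Lambda^{-20}\le\Lambda^{-5}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l_one}
Let $2\le s\le t$, let $X=(X_0,\dots,X_{s-1})$ be uniform in $\F^s$, and let $Y\in\F$ be random. Suppose that $\delta(X,Y)\le\Lambda^{-25}$ and that $\Pb(Y=X_i)\le1/q$ for all $i$. Then $\|\Law(X,Y)-u^{s+1}\|\le3/\Lambda$.
\end{lemma}
\begin{proof}
Write $\sigma=\Law(Y)$, $\nu(y|x)=\Pb(Y=y\mid X=x)$ and $\kappa_y=\Law(X\mid Y=y)$. By \eqref{pair}, for every $i$,
\begin{equation}\label{XiY}
\|\sigma-u\|\le\|\Law(X_i,Y)-u^2\|\le2\Lambda^{-25}.
\end{equation}

\emph{Step 1: one copy of $X$ leaves $Y$ spread out.} We show that
\begin{equation}\label{step1}
\Pb\big(\nu(Y|X)>\Lambda^{24}q^{-3/4}\big)\le4\Lambda^{-5}.
\end{equation}
Let $N=\Lambda^{12}$. Let $W=(W_{i,a})$, $0\le i<s$, $0\le a<sN$, be an array of independent uniform points. It has $s^2N\le T/16$ entries. For $\ell=(\alpha,\beta)\in\{0,\dots,N-1\}^2$ put $W_\ell=(W_{i,\alpha+i\beta})_{0\le i<s}$. Choose an index $L$ uniformly and independently of $W$, and then choose $Z$ with law $\nu(\cdot|W_L)$.

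Given $L$, the pair $(W,Z)$ is a copy of $(X,Y)$ with independent uniform coordinates appended. By convexity, $\delta(W,Z)\le\Lambda^{-25}$. The conditional law of $Z$ given $W=w$ is $\pi(z|w)=N^{-2}\sum_\ell\nu(z|w_\ell)$. Thus
$$
\E\,\pi(Z|W)=N^{-4}\sum_{\ell,\ell'}\E\sum_z\nu(z|W_\ell)\nu(z|W_{\ell'}).
$$
The terms with $\ell=\ell'$ contribute at most $N^{-2}$. If $\ell\ne\ell'$, there is a position $i$ such that $W_\ell$ and $W_{\ell'}$ share no entry of the array at any other position. Given their entries at position $i$, the two tuples are independent. Hence, by \eqref{XiY},
$$
\E\sum_z\nu(z|W_\ell)\nu(z|W_{\ell'})\le\E\max_z\Pb(Y=z\mid X_i)\le\frac1q+2\Lambda^{-25}\le\Lambda^{-24}.
$$
So $\E\,\pi(Z|W)\le2\Lambda^{-24}$, and $\Pb(\pi(Z|W)>\Lambda^{-19})\le2\Lambda^{-5}$. Together with Lemma \ref{l_gap}, this yields $\Pb(\pi(Z|W)>q^{-3/4})\le4\Lambda^{-5}$. Since $\nu(Z|W_L)\le N^2\pi(Z|W)$ and $(W_L,Z)$ has the law of $(X,Y)$, we obtain \eqref{step1}.

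\emph{Step 2: so do many copies.} Let $M=\Lambda^3$. Given $Y$, let $X^1,\dots,X^M$ be independent with law $\kappa_Y$. For $0\le m\le M$ put $W^m=(X^1,\dots,X^m)$. Applying \eqref{glue} repeatedly, with $Y$ as the conditioning variable, gives
\begin{equation}\label{defWm}
\delta(W^m,Y)\le(2m+1)\Lambda^{-25}\le\Lambda^{-20}.
\end{equation}
Let $\pi_m$ be the value of $\Pb(Y=y\mid W^m=w)$ at $(w,y)=(W^m,Y)$. We prove by induction that
\begin{equation}\label{step2}
\Pb(\pi_m>q^{-3/4})\le(8m+1)\Lambda^{-5},\quad0\le m\le M.
\end{equation}
We have $\pi_0=\sigma(Y)$, and at most $q^{3/4}$ points $y$ have $\sigma(y)>q^{-3/4}$. By \eqref{XiY} their total mass is at most $q^{-1/4}+2\Lambda^{-25}\le\Lambda^{-5}$. This is the case $m=0$.

For $m<M$ let $\lambda_m=\Law(X^{m+1}\mid W^m)$. Bayes' formula gives
$$
\pi_{m+1}=\pi_m\,\frac{\kappa_Y(X^{m+1})}{\lambda_m(X^{m+1})}=\pi_m\,\frac{\nu(Y|X^{m+1})}{\sigma(Y)}\cdot\frac{q^{-s}}{\lambda_m(X^{m+1})}.
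$$
Under any law on a set of size $n$, the atoms smaller than $\Lambda^{-5}/n$ have total mass at most $\Lambda^{-5}$. We apply this to $\sigma$ and to $\lambda_m$, and we use \eqref{step1}. Outside an event of probability at most $6\Lambda^{-5}$ we get $\pi_{m+1}\le\Lambda^{34}q^{1/4}\pi_m$. If also $\pi_m\le q^{-3/4}$, then
$$
\pi_{m+1}\le\Lambda^{34}q^{-1/2}\le\Lambda^{-19}.
$$
Lemma \ref{l_gap} applies to $(W^{m+1},Y)$, by \eqref{defWm} and because $sM\le T/16$. It follows that
$$
\Pb(\pi_{m+1}>q^{-3/4})\le\Pb(\pi_m>q^{-3/4})+6\Lambda^{-5}+2\Lambda^{-5}.
$$
This proves \eqref{step2}. In particular, $\E\pi_m\le10\Lambda^{-2}$ for all $m\le M$.

\emph{Step 3: $Y$ is almost independent of $X$.} By the chain rule,
$$
\sum_{m<M}\E D(\kappa_Y\,\|\,\lambda_m)=\sum_{m<M}I(Y;X^{m+1}\mid W^m)=I(Y;W^M)\le\log q\le\frac\Lambda2.
$$
By the inequalities of Pinsker and Jensen, some $m<M$ satisfies $\E\|\kappa_Y-\lambda_m\|\le1/\Lambda$. Let $Y'$ be a conditionally independent copy of $Y$ given $W^m$. Then
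$$
\E\|\kappa_Y-\kappa_{Y'}\|\le2/\Lambda,\qquad\Pb(Y=Y')=\E\pi_m\le10\Lambda^{-2},\qquad\delta(Y,Y')\le3\Lambda^{-20},
$$
where the last bound comes from \eqref{glue} and \eqref{defWm}. By \eqref{pair} and \eqref{XiY}, the law of $(Y,Y')$ is within $22\Lambda^{-2}$ of $\sigma\otimes\sigma$. Since $\sum_{y'}\sigma(y')\kappa_{y'}=u^s$,
$$
\|\Law(X,Y)-u^s\otimes\sigma\|\le\sum_{y,y'}\sigma(y)\sigma(y')\|\kappa_y-\kappa_{y'}\|\le\frac2\Lambda+\frac{44}{\Lambda^2}.
$$
The lemma now follows from \eqref{XiY} and $\Lambda\ge50$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p_rigid}]
Let $\mu_s$ be the law of the first $s$ coordinates under $\mu$. By \eqref{pair}, $\|\mu_2-u^2\|\le3/\Lambda$. It remains to show that
\begin{equation}\label{additive}
\|\mu_{s+1}-u^{s+1}\|\le\|\mu_s-u^s\|+3/\Lambda,\quad2\le s<t.
\end{equation}

We modify $\mu_{s+1}$ so that its first $s$ coordinates become exactly uniform. Put $c=q^{-s}$. For a nonnegative vector $w$ indexed by $\F$, let
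$$
\Gamma(w)=\frac{c\,w}{\max(c,\|w\|)}+(c-\|w\|)_+\,u.
$$
Then $\Gamma(w)\ge0$, $\|\Gamma(w)\|=c$ and $\|\Gamma(w)-w\|=\big|\|w\|-c\big|$. The first summand is the radial retraction onto a ball, which is $2$-Lipschitz in any norm. So $\Gamma$ is $3$-Lipschitz. It also commutes with permutations of $\F$.

Define a law $\mu'$ on $\F^s\times\F$ by $\mu'(x,\cdot)=\Gamma(\mu_{s+1}(x,\cdot))$. Its first marginal is $u^s$, and
$$
\|\mu'-\mu_{s+1}\|=\|\mu_s-u^s\|,\qquad\delta(\mu')\le3\delta(\mu)\le\Lambda^{-25}.
$$
Since $\mu$ is carried by tuples with distinct entries, $\mu'(x,x_i)\le c/q$ for all $x$ and $i$. Thus Lemma \ref{l_one} applies to $\mu'$, and \eqref{additive} follows from the triangle inequality.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm_core}]
Let $T=\Lambda^{14}$, and let $G,G',\gamma$ be as in Proposition \ref{p_cipher}. The condition $q\ge(d\Lambda)^{1000}$ implies the size conditions in Propositions \ref{p_cipher} and \ref{p_rigid}.

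Fix $x\in\F^{(t)}$ and put $\rho_i=\Law(G_{iT}x)$, so that $\rho_{i+1}=\E\,G\rho_i$. Then
$$
\delta(\rho_i)=\E\|G\rho_i-G'\rho_i\|\le2\,\E\|G\rho_i-\rho_{i+1}\|.
$$
Permutations preserve entropy, so Pinsker's inequality gives
$$
H(\rho_{i+1})-H(\rho_i)=\E\,D(G\rho_i\,\|\,\rho_{i+1})\ge\tfrac18\delta(\rho_i)^2.
$$
All these entropies lie in $[0,t\log q]$. Hence some $i<\Lambda^{53}$ satisfies
$$
\delta(\rho_i)^2\le8\Lambda^{-53}\,t\log q\le\Lambda^{-52}.
$$
For this $i$, Proposition \ref{p_rigid} gives
$$
\|\rho_i-u^{(t)}\|\le\frac{3t}\Lambda+\|u^t-u^{(t)}\|\le\frac{3t}\Lambda+\frac{t^2}q\le\frac12.
$$
Further rounds do not increase the distance from $u^{(t)}$, and $iT\le\Lambda^{67}$. So $\Delta_t(\Lambda^{67})\le1/2$, and \eqref{submult} completes the proof.
\end{proof}

In the two remaining proofs, the condition $q\ge d^C\ge2^C$ lets us assume that $q$ exceeds any given absolute constant. For large $C$ it also implies that Theorem \ref{thm_core} applies to all $2\le t\le q^{1/3000}$.

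\begin{proof}[Proof of Theorem \ref{thm_alt}]
We first remove the deterministic part of the motion by a change of variables, as is done for equations with jumps in \cite{KKR}. Let $U$ be the group of translations $\tau_k:x\mapsto x+k$, and let $U_i=f^{-i}Uf^i$. Then
\begin{equation}\label{moving}
f^{-r}G_r=\big(f^{-(r-1)}\tau_{k_r}f^{r-1}\big)\cdots\big(f^{-1}\tau_{k_2}f\big)\,\tau_{k_1}
\end{equation}
is a product of independent uniform elements of $U_{r-1},\dots,U_0$. For $q>2$ translations are even, so every $U_i$ lies in $\Alt(\F)$.

Let $t_0=\lceil\log^2q\rceil$. By Theorem \ref{thm_core} there is $r_0\le q$ with $\Delta_{t_0}(r_0)<q^{-t_0}$. Thus $G_{r_0}$ maps any tuple of $\F^{(t_0)}$ to any other with positive probability. By \eqref{moving}, the group generated by $U_0,\dots,U_{r_0-1}$ is $t_0$-transitive. By Wielandt's bound it equals $\Alt(\F)$. Conjugating by $f^j$, we see that $U_j,\dots,U_{j+r_0-1}$ generate $\Alt(\F)$ for every $j$.

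Let $\Alt(\F)$ act by left translation on the functions on $\Alt(\F)$ with sum zero, equipped with the $\ell^2$ norm $|\cdot|$. Averaging over $U_i$ is an orthogonal projection $\Pi_i$. Fix $j$ and a unit vector $w_0$, and put $w_{i+1}=\Pi_{j+i}w_i$ for $0\le i<r_0$. Then
$$
\eta:=1-|w_{r_0}|^2=\sum_{i<r_0}|w_{i+1}-w_i|^2,
$$
so $|w_i-w_0|\le\sqrt{r_0\eta}$ for all $i\le r_0$. Since $U_{j+i}$ fixes $w_{i+1}$, each element of $U_j\cup\dots\cup U_{j+r_0-1}$ moves $w_0$ by at most $2\sqrt{r_0\eta}$. By Remark \ref{rem_inputs}(3), each element of $\Alt(\F)$ moves $w_0$ by at most $2q^{C_0}\sqrt{r_0\eta}$. The translates of $w_0$ have average zero, so this bound is at least $1$. Hence $\eta\ge\eta_0:=\frac14q^{-2C_0-1}$.

Thus any product of $r_0$ consecutive projections has norm at most $e^{-\eta_0/2}$. By \eqref{moving}, the difference between $\Law(f^{-r}G_r)$ and the uniform law on $\Alt(\F)$ is obtained by applying $\Pi_{r-1}\cdots\Pi_0$ to a vector of norm at most one. Its $\ell^1$ norm is therefore at most
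$$
\sqrt{q!}\,\exp\big(-\lfloor r/r_0\rfloor\eta_0/2\big).
$$
For a large enough $C$, this is at most $\eps$ when $r\ge q^C\log(1/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
One round suffices for $t=1$. For $2\le t\le q^{1/3000}$, apply Theorem \ref{thm_core} with $j=\lceil\log_2(1/\eps)\rceil$. Let now $q^{1/3000}<t\le q-2$. The alternating group is $(q-2)$-transitive, so a uniform element of either of its cosets maps each $x\in\F^{(t)}$ to a tuple with law $u^{(t)}$. Since $q<t^{3000}$, the claim follows from Theorem \ref{thm_alt} after enlarging $C$.
\end{proof}

\section{Examples}\label{s4}
We begin with the standard instances of the model.

\begin{example}
For $d=3$, assumption \textbf{(A)} means that $q\equiv2\pmod3$. This includes $q=2^n$ with $n$ odd, which is the setting of \cite{AGRRT}, and all primes $q\equiv2\pmod3$. So for all large odd $n$, MiMC on $n$ bits with independent round keys is $\eps$-almost $t$-wise independent after $(tn)^{C}\log(1/\eps)$ rounds, for every $t\le2^n-2$.
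\end{example}

The next example shows that the range of $t$ in Theorem \ref{thm_all} is optimal, and that the number of rounds must grow at least linearly in $t$.

\begin{example}
For $t\ge q-1$ the tuple $G_rx$ determines $G_r$, whose sign is deterministic by \eqref{moving}. Hence $\Delta_t(r)\ge1$ for all $r$ when $q>2$.

For any $t$, the tuple $G_rx$ takes at most $q^r$ values, while $|\F^{(t)}|\ge(q/e)^t$. So $\Delta_t(r)\le1/2$ forces $q^r\ge\frac34(q/e)^t$. We do not know whether a number of rounds linear in $t$ suffices in the whole range.
\end{example}

It is not enough to assume that $x^d$ is a permutation.

\begin{example}\label{ex_inv}
If $d$ is the characteristic of $\F$, then $G_rx-G_ry=(x-y)^{d^r}$ does not depend on the keys. So even pairs never mix.

Some upper bound on $d$ is also needed. Let $q\ge5$ be odd and $d=q-2$. Then \textbf{(A)} holds and $f(x)=1/x$ for $x\ne0$, which is the walk of \cite{LPTV2}. With probability at least $1-4r/q$, none of four given trajectories feeds the value $0$ into $f$ during $r$ rounds. In that case their cross-ratio is preserved. A uniform tuple in $\F^{(4)}$ has a prescribed cross-ratio with probability at most $1/(q-3)$. Therefore
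$$
\Delta_4(r)\ge2\Big(1-\frac{4r}q-\frac1{q-3}\Big).
$$
\end{example}

Finally, both hypotheses of Proposition \ref{p_rigid} are needed.

\begin{example}
A uniform element of the affine group $\{x\mapsto ax+b:a\ne0\}$ satisfies \textbf{(P)}. It preserves the uniform law on each of its orbits in $\F^{(3)}$, and these orbits have only $q(q-1)$ elements.

Next, split $\F$ into two parts of almost equal size, and let $\gamma$ be uniform among the permutations that preserve both parts. Each value of $\gamma x$, $x\in\F^{(T)}$, has probability at most $(q/3)^{-T}$ when $T\le q/10$. So \textbf{(S)} holds for large $q$. However, the uniform law on the tuples of distinct points from one part has defect zero.
\end{example}

\end{document}
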